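\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[The Lang--Trotter problem and Kloosterman zeros]{The Lang--Trotter problem over function fields and zeros of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and $A$ an integer coprime to $q$. The number of elliptic curves over $\F_{q^n}$ with trace $A$ governs the Lang--Trotter problem for modular families over function fields. We prove that this number has order $q^{n/2}$ on average over $n$. On the other hand, for every $q$ and $A$, there is no arithmetic progression of $n$ throughout which it has this order. We also disprove the conjecture of Ahmadi and Granger on the number of zeros of Kloosterman sums, in both characteristics $2$ and $3$. The proofs use the recent zero-free half-plane for Dirichlet $L$-functions. Under GRH we determine the geometric mean exactly, and the arithmetic mean to within a factor $5/4$.
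\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $A$ be an integer not divisible by $p$, and put $D_n=A^2-4q^n$. The \emph{Kronecker class number} $H(D)$ of a negative discriminant $D$ is the sum of the class numbers of the quadratic orders containing the order of discriminant $D$. By a theorem of Deuring (see \cite[Theorem 4.6]{Sc}), if $D_n<0$ then there are exactly $H(D_n)$ isomorphism classes of elliptic curves over $\F_{q^n}$ with trace of Frobenius $A$. We study the ratio
$$R_n=\frac{H(A^2-4q^n)}{q^{n/2}}$$
as $n\to\infty$, with $q$ and $A$ fixed. We set $R_n=1$ for the finitely many $n$ with $D_n\geq 0$. Implied constants may depend on $q$ and $A$.

Lang and Trotter \cite{LT} conjectured that an elliptic curve over $\Q$ without complex multiplication has trace $A$ at about $c\sqrt{x}/\log x$ primes up to $x$. For a non-isotrivial elliptic curve $E$ over a function field with constant field $\F_q$, let $\pi_E(A,n)$ be the number of good places of degree $n$ with trace $A$. The same heuristic suggests that $\pi_E(A,n)$ has order $q^{n/2}/n$, unless $n$ is excluded by a congruence. Pacheco \cite{Pa} bounded such counts above by class numbers. Katz \cite{Ka} formulated function field versions of the conjecture and treated universal families over modular curves. There $n\pi_E(A,n)$ is comparable to $H(D_n)$, which is $q^{(1/2+o(1))n}$ by Siegel's theorem. The strongest statement one could hope for is an asymptotic formula whose constant is periodic in $n$, as Zywina \cite{Zy} discusses for Drinfeld modules.

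Throughout the paper we rely on the following theorem from the recent preprint \cite{OA}:
\begin{equation}\label{QRH}
L(s,\chi)\neq 0 \text{ for } \operatorname{Re}(s)>7/8, \text{ for every Dirichlet character } \chi.
\end{equation}
Any fixed zero-free half-plane containing the line $\operatorname{Re}(s)=1$ in its interior would serve equally well. By Littlewood's method \cite{Li}, \eqref{QRH} gives $1/\log n\ll R_n\ll\log n$. This does not decide whether $q^{n/2}$ is the true order of $H(D_n)$. Our main result shows that it never is.

\begin{thm}\label{Main}
Let $\mathcal{A}$ be any infinite arithmetic progression of positive integers. Then
$$\limsup_{n\to\infty,\ n\in\mathcal{A}}\frac{|\log R_n|}{\log\log\log n}>0.$$
Moreover, for every $\tau>1$, the set of $n\in\mathcal{A}$ with $R_n\notin[1/\tau,\tau]$ has positive lower density.
\end{thm}

The direction of the fluctuations that we construct is determined by the parity of a number of prime factors. Let $\omega(k)$ be the number of distinct primes dividing $k$.

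\begin{thm}\label{Sign}
Let $m$ and $T$ be positive integers with $q^m\geq A^4$. Let $\Delta$ be the discriminant of $\Q(\sqrt{D_m})$. If $\Delta$ is even, suppose that $A^2+4q^m$ is neither a square nor twice a square. Then there is an explicit number $\beta\neq0$, with sign $\varepsilon=(-1)^{\omega(\Delta)}$, such that
$$\limsup_{\substack{n\to\infty\\ n\equiv m \bmod T}}\frac{\log R_n}{\beta\log\log\log n}\geq 1.$$
For every $\tau>1$, the set of $n\equiv m\bmod T$ with $R_n^{\varepsilon}>\tau$ has positive lower density. If $q^T=p^g$ and $(\Delta,2g)=1$, then
$$\beta=\prod_{\substack{r\mid\Delta\\ r \text{ prime}}}\frac{-r}{r^2-1}.$$
\end{thm}

We next apply this to Kloosterman sums. For $p\in\{2,3\}$, let $Z_p(n)$ be the number of $a\in\F_{p^n}^\times$ such that
$$1+\sum_{x\in\F_{p^n}^\times}e\left(\frac{\operatorname{Tr}(ax+x^{-1})}{p}\right)=0,$$
where $e(t)=e^{2\pi it}$. These \emph{Kloosterman zeros} are used to construct bent and hyperbent functions. Lachaud and Wolfmann \cite{LW} for $p=2$, and Katz and Livn\'e \cite{KL} for $p=3$, showed that
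\begin{equation}\label{Kl}
Z_p(n)=H(1-4p^n)\qquad (n\geq2).
\end{equation}
On numerical evidence, Ahmadi and Granger \cite{AG} conjectured that $Z_p(n)=O(p^{n/2})$. This is false in both characteristics.

\begin{thm}\label{Zeros}
There is a constant $c>0$ such that each of the inequalities
\begin{align*}
Z_2(n)&\geq c\,2^{n/2}\log\log n, & Z_2(n)&\leq 2^{n/2}(\log\log n)^{-1/7},\\
Z_3(n)&\geq 3^{n/2}(\log\log n)^{1/33}, & Z_3(n)&\leq 3^{n/2}(\log\log n)^{-1/11}
\end{align*}
holds for infinitely many $n$.
\end{thm}

In the opposite direction, large fluctuations are exponentially rare.

\begin{thm}\label{Tails}
There is a constant $c=c(q,A)>0$ such that, for all $N\geq1$ and $\tau\geq1$,
$$\frac1N\big|\{n\leq N: R_n\notin[1/\tau,\tau]\}\big|\ll e^{-c\tau}.$$
In particular $\sum_{n\leq N}R_n^s\asymp_s N$ for every real $s$.
\end{thm}

For modular families, it follows that the Lang--Trotter order of magnitude is correct on average over the degree, and incorrect degree by degree.

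\begin{cor}\label{LangTrotter}
For every non-isotrivial $E$ we have
\begin{equation}\label{LTsum}
\sum_{n\leq N}\frac{\pi_E(A,n)}{q^{n/2}/n}\ll_E N.
\end{equation}
Now let $E$ be the universal curve over $Y_1(L)_{\F_q}$, where $L\geq5$ is squarefree and prime to $p$. Suppose that $\mathcal{A}=\{n\geq 1: L\mid q^n+1-A\}$ is non-empty. Then the sum in \eqref{LTsum} is $\asymp_E N$ for large $N$. However, there is no infinite progression in $\mathcal{A}$ on which $\pi_E(A,n)\asymp q^{n/2}/n$.
\end{cor}

Finally we turn to the constant. In Section 2 we write $R_n$ as approximately $\frac2\pi\prod_\ell G_\ell(D_n)$, where $\ell$ runs over the primes. The $G_\ell$ are Gekeler's local densities of matrices with given trace and determinant \cite{Ge}. Writing $\M$ for the mean value over $n$, the Lang--Trotter constant for our problem is therefore
\begin{equation}\label{Const}
C=\frac2\pi\lim_{w\to\infty}\M\Big(\prod_{\ell\leq w}G_\ell(D_n)\Big).
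\end{equation}
For the next result a zero-free half-plane is not enough, and we need the Generalized Riemann Hypothesis (GRH) for quadratic Dirichlet $L$-functions. Proofs of GRH have very recently been announced (see \cite{Liu}), but we keep it as a hypothesis.

\begin{thm}\label{Means}
Assume GRH. Then
$$\lim_{N\to\infty}\Big(\prod_{n\leq N}R_n\Big)^{1/N}=\frac2\pi\prod_\ell\exp\big(\M(\log G_\ell(D_n))\big),$$
and the product converges absolutely. The limit \eqref{Const} exists and is positive, and
$$C+o(1)\leq\frac1N\sum_{n\leq N}R_n\leq\frac54C+o(1).$$
\end{thm}

\begin{rem}
We expect the last average to tend to $C$, but we do not prove this. The factor $5/4$ comes from the primes between $N$ and $N^2$, for which we control only a first moment. Also, Theorem \ref{Sign} gives both $\liminf R_n=0$ and $\limsup R_n=\infty$ once both parities of $\omega(\Delta)$ occur. This is easy to check in examples, but we have no proof that it happens for all $q$ and $A$.
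\end{rem}

For the family of all discriminants up to $x$, the extreme values of $L(1,\chi)$ and of $L'/L(1,\chi)$ were studied by Granville and Soundararajan \cite{GS} and by Lamzouri \cite{La}. As in those papers, we reduce to short sums over primes, and as in \cite{La} we set aside a small set on which such a sum is large before exponentiating. Our family, however, has only about $\log x$ members up to $x$. Moreover the symbols $(D_n/\ell)$ are not independent, since their periods in $n$ share prime factors, so we cannot prescribe them one prime at a time.

Instead we choose $n$ congruent to $m$ modulo high powers of all small primes, except for the primes dividing $\Delta$. Then $(D_n/\ell)=(\Delta/\ell)$ for the small primes $\ell\nmid D_m$ modulo which the order of $q$ is coprime to $\Delta$. By quadratic reciprocity, this symbol is biased on that set of primes. The remaining primes have no bias, because $A^2-4q^m\zeta$ is not a square in a cyclotomic field when $\zeta\neq\pm1$ is a root of unity.

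Section 2 approximates $R_n$ by short Euler products, and Section 3 contains our character sum estimates. Theorems \ref{Tails} and \ref{Means} are proved in Sections 4 and 5. In Section 6 we compute the bias, and in Section 7 we deduce Theorems \ref{Main}, \ref{Sign} and \ref{Zeros}. Corollary \ref{LangTrotter} is proved in Section 8.

\section{Short Euler products}

The letters $\ell$ and $r$ always denote primes, and $v_r$ is the $r$-adic valuation. Let $D=\Delta F^2$ be a negative discriminant, with $\Delta$ fundamental, and let $\chi_\Delta$ be the Kronecker symbol. With $k=v_\ell(F)$, we define
$$G_\ell(D)=\sum_{0\leq i<k}\ell^{-i}+\ell^{-k}\left(1-\frac{\chi_\Delta(\ell)}{\ell}\right)^{-1},\qquad \cL(D)=\prod_\ell G_\ell(D).$$
The order of discriminant $\Delta f^2<-4$ has class number
$$\frac{\sqrt{|\Delta|}}{\pi}L(1,\chi_\Delta)\,f\prod_{\ell\mid f}\left(1-\frac{\chi_\Delta(\ell)}\ell\right).$$
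Summing over $f\mid F$ gives
\begin{equation}\label{CNF}
H(D)=\frac{\sqrt{|D|}}{\pi}\cL(D)+O(1).
\end{equation}
From the definition we have
\begin{equation}\label{Local}
|\log G_\ell(D)|\leq\frac1\ell+O\Big(\frac1{\ell^2}\Big),\qquad
\log G_\ell(D)=\frac1\ell\leg{D}{\ell}+O\Big(\frac{1_{\ell\mid D}}{\ell}+\frac1{\ell^2}\Big).
\end{equation}

\begin{lem}\label{Short}
Let $1/2\leq\Theta<1$ be fixed, and suppose that $L(s,\chi_\Delta)\neq0$ for $\operatorname{Re}(s)>\Theta$. Then for $z\geq2$ we have
$$\log\cL(D)=\sum_{\ell\leq z}\log G_\ell(D)+O\big(z^{\Theta-1}\log(|D|z)\big).$$
\end{lem}

\begin{proof}
The explicit formula gives
$$\sum_{\ell\leq x}\chi_\Delta(\ell)\log\ell\ll x^\Theta(\log x)\log(|\Delta|x).$$
This is \cite[Theorem 13.7]{MV} when $\Theta=1/2$, and the proof is the same in general. By partial summation, $\sum_{\ell>z}\chi_\Delta(\ell)/\ell\ll z^{\Theta-1}\log(|\Delta|z)$. By \eqref{Local}, the remaining contribution of the primes $\ell>z$ is $O(z^{-1}\log|D|)$.
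\end{proof}

We write
$$f_\ell(n)=\leg{D_n}{\ell},\qquad X_\ell(n)=\log G_\ell(D_n).$$
For the finitely many $n$ with $D_n\geq0$ we set $X_\ell(n)=f_\ell(n)/\ell$, so that the estimates \eqref{Local} hold for $X_\ell(n)$ for all $n\geq1$.

Suppose that $D_n<0$, $z\geq2$ and $n\leq z^4$. We apply Lemma \ref{Short} with $\Theta=7/8$ and with $z^{40}$ in place of $z$. By Mertens' theorem the primes in $(z,z^{40}]$ contribute $O(1)$, so $\log\cL(D_n)=\sum_{\ell\leq z}X_\ell(n)+O(1)$. In particular $\cL(D_n)\gg1/\log(n+1)$. Hence \eqref{CNF} yields
\begin{equation}\label{RL}
R_n=\Big(\frac2\pi+o(1)\Big)\cL(D_n)\qquad(n\to\infty),
\end{equation}
and
\begin{equation}\label{Trunc}
\log R_n=\sum_{\ell\leq z}X_\ell(n)+O(1)\qquad(D_n<0,\ z\geq2,\ n\leq z^4).
\end{equation}

\section{Character sums along powers of $q$}

For $\ell\neq p$ let $t_\ell$ be the order of $q$ modulo $\ell$. Since $f_\ell$ has period $t_\ell$, we can write
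$$f_\ell(n)=\sum_{\alpha\in\Q/\Z}c_\ell(\alpha)e(\alpha n),$$
where $c_\ell(\alpha)=0$ unless $t_\ell\alpha=0$, and $\sum_\alpha|c_\ell(\alpha)|^2\leq1$.

\begin{lem}\label{Jacobi}
Let $\ell,\ell'\nmid 2Ap$. Then $|c_\ell(\alpha)|\leq\sqrt\ell/t_\ell$. For all integers $n_0\geq0$ and $M,K,N\geq1$ we have
\begin{equation}\label{First}
\frac1K\sum_{k=1}^KX_\ell(n_0+Mk)\ll\frac1\ell\min\Big(1,\frac{(M,t_\ell)\sqrt\ell}{t_\ell}\Big)+\frac{\log\ell}{K\sqrt\ell}
\end{equation}
and
\begin{equation}\label{Second}
\frac1N\sum_{n\leq N}f_\ell(n)f_{\ell'}(n)=\sum_\alpha c_\ell(\alpha)\overline{c_{\ell'}(\alpha)}+O\Big(\frac{\sqrt{\ell\ell'}\log(\ell\ell')}{N}\Big).
\end{equation}
\end{lem}

\begin{proof}
If $t_\ell\alpha=0$, then the character $q^n\mapsto e(-\alpha n)$ has $(\ell-1)/t_\ell$ extensions $\psi$ to $\F_\ell^\times$, and
$$c_\ell(\alpha)=\frac1{\ell-1}\sum_\psi\sum_{x\in\F_\ell^\times}\psi(x)\leg{A^2-4x}{\ell}.$$
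Up to a factor of modulus one, each inner sum is a Jacobi sum of modulus at most $\sqrt\ell$. This proves the first claim.

We now use the bound
$$\sum_{0<a<t}\Big|\sum_{k\leq K}e(ak/t)\Big|\ll t\log t.$$
Let $d=(M,t_\ell)$. As $\alpha$ runs over the multiples of $1/t_\ell$, the point $M\alpha$ runs $d$ times over the multiples of $d/t_\ell$. Hence
$$\sum_{k\leq K}f_\ell(n_0+Mk)\ll\frac{\sqrt\ell}{t_\ell}\big(dK+t_\ell\log\ell\big).$$
Also, $\ell\mid D_n$ for at most one class of $n$ modulo $t_\ell$, and so for at most $dK/t_\ell+1$ of our values of $k$. Together with \eqref{Local} this gives \eqref{First}.

For \eqref{Second} we expand both factors. The terms $\alpha=\alpha'$ give the main term. Each non-zero multiple of $1/[t_\ell,t_{\ell'}]$ occurs $(t_\ell,t_{\ell'})$ times as a difference $\alpha-\alpha'$, which gives the error term.
\end{proof}

These bounds are useful only when $t_\ell$ is somewhat larger than $\sqrt\ell$. For $y\geq2$ let $s_y(k)$ be the largest divisor of $k$ with no prime factor above $y$, and put
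$$E_y(x)=\exp\big(\sqrt{\log y\log x}\big).$$
We call a prime $\ell>y$ \emph{$y$-regular} if $\ell\nmid2Ap$ and
$$t_\ell\geq\sqrt\ell\,E_y(\ell),\qquad s_y(\ell-1)\leq E_y(\ell)^{1/2}.$$

\begin{lem}\label{Regular}
The sum of $1/\ell$ over the primes $\ell>y$ that are not $y$-regular is $O(1)$, uniformly for $y\geq2$.
\end{lem}

\begin{proof}
We follow the argument of Erd\H{o}s and Murty \cite{EM}, using Ford's estimate \cite[Theorems 1 and 6]{Fo}. This states that if $x$ is large, $100\leq Y\leq\sqrt x$ and $2Y\leq Y^{1+u}\leq Y^2$, then
$$\big|\{\ell\leq x:\ \ell-1\text{ has a divisor in }(Y,Y^{1+u}]\}\big|\ll\frac{u^\delta x}{\log x},$$
where $\delta=0.086\ldots$.

The primes in $(y,y^{32}]$ contribute $O(1)$. Consider the primes in $(x,2x]$, where $x\geq y^{32}$ is large. Put $\eta=\sqrt{\log y/\log x}$ and $Y=\sqrt x/\log x$.

The number of primes with $t_\ell\leq Y$ is at most $\sum_{t\leq Y}\omega(q^t-1)\ll x/(\log x)^2$. If $Y<t_\ell<\sqrt\ell E_y(\ell)$, then $\ell-1$ has a divisor in $(Y,Z]$, where $Z=\sqrt{2x}E_y(2x)$. Here $2Y\leq Z\leq Y^2$ and $Z=Y^{1+O(\eta)}$, so there are $O(\eta^\delta x/\log x)$ such primes.

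Next, using the Brun--Titchmarsh inequality for $r^j\leq\sqrt x$ and the trivial bound otherwise, we get
$$\sum_{\ell\leq2x}\log s_y(\ell-1)=\sum_{r\leq y}\sum_{j\geq1}\pi(2x;r^j,1)\log r\ll\frac{x\log y}{\log x}+y\sqrt x\ll\frac{x\log y}{\log x}.$$
Thus the condition on $s_y(\ell-1)$ fails for $O(\eta x/\log x)$ primes in $(x,2x]$.

In total, $(x,2x]$ contributes $O\big((\log y)^{\delta/2}(\log x)^{-1-\delta/2}\big)$. We conclude by summing over $x=2^jy^{32}$.
\end{proof}

\begin{pro}\label{Variance}
Let $2\leq y\leq w\leq z$, and let $\cP$ be a set of $y$-regular primes in $(w,z]$. Then
$$\frac1N\sum_{n\leq N}\Big|\sum_{\ell\in\cP}X_\ell(n)\Big|\ll E_y(w)^{-1/4}+\sqrt{z/N}.$$
\end{pro}

\begin{proof}
By \eqref{Local}, replacing $X_\ell$ by $f_\ell/\ell$ introduces an error
$$\ll\sum_{\ell\in\cP}\frac1\ell\Big(\frac1{t_\ell}+\frac1N\Big)\ll w^{-1/2}+\frac{\log z}{N}.$$
This is acceptable, since $E_y(w)\leq w$. By \eqref{Second} we have
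$$\frac1N\sum_{n\leq N}\Big|\sum_{\ell\in\cP}\frac{f_\ell(n)}\ell\Big|^2=\Big\|\sum_{\ell\in\cP}\frac{c_\ell}{\ell}\Big\|^2+O\Big(\frac zN\Big),$$
where $\|c\|^2=\sum_{\alpha\in\Q/\Z}|c(\alpha)|^2$.

Let $x\geq w$, $\cP_x=\cP\cap(x,2x]$ and $B=E_y(x)^{2/3}$. There are at most $B^2$ fractions $\alpha$ with denominator at most $B$. For each of them, Lemma \ref{Jacobi} gives $|\sum_{\ell\in\cP_x}c_\ell(\alpha)/\ell|\ll1/E_y(x)$. If $\alpha$ has denominator $d>B$, then $c_\ell(\alpha)=0$ unless $\ell\equiv1\bmod d$, and there are at most $2x/d$ such $\ell\leq 2x$. So the Cauchy--Schwarz inequality gives
$$\Big|\sum_{\ell\in\cP_x}\frac{c_\ell(\alpha)}\ell\Big|^2\leq\frac2B\sum_{\ell\in\cP_x}\frac{|c_\ell(\alpha)|^2}{\ell}.$$
Summing over all $\alpha$, we obtain
$$\Big\|\sum_{\ell\in\cP_x}\frac{c_\ell}\ell\Big\|^2\ll \frac{B^2}{E_y(x)^2}+\frac1B\ll E_y(x)^{-2/3}.$$
Therefore, by the triangle inequality,
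$$\Big\|\sum_{\ell\in\cP}\frac{c_\ell}{\ell}\Big\|\ll\sum_{j\geq0}E_y(2^jw)^{-1/3}\leq E_y(w)^{-1/4}\sum_{j\geq0}E_2(2^j)^{-1/12}\ll E_y(w)^{-1/4}.$$
The result follows from the Cauchy--Schwarz inequality in $n$.
\end{proof}

\section{The typical size of $R_n$: proof of Theorem \ref{Tails}}

\begin{pro}\label{TailShort}
There is a constant $c>0$ such that, for $2\leq z\leq\sqrt N$ and $\tau\geq1$, the number of $n\leq N$ with $|\sum_{\ell\leq z}X_\ell(n)|>\log\tau$ is $O(Ne^{-c\tau})$.
\end{pro}

\begin{proof}
Let $y=e^{\tau/B}$, where $B$ is a large constant. We may assume that $y\geq2$, since otherwise $\tau$ is bounded. By \eqref{Local} and Lemma \ref{Regular}, the primes $\ell\leq y$ and the larger primes that are not $y$-regular contribute at most
$$\log\log y+O(1)\leq\log\tau-1$$
in absolute value, for every $n$. So there is nothing to prove if $z\leq y$.

If $z>y$, then for each $n$ that we are counting the $y$-regular primes contribute more than $1$ in absolute value. By Proposition \ref{Variance} with $w=y$, the proportion of such $n$ is $\ll y^{-1/4}+N^{-1/4}\ll y^{-1/4}$.
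\end{proof}

\begin{proof}[Proof of Theorem \ref{Tails}]
We may suppose that $N\geq4$. The tail bound follows from Proposition \ref{TailShort} and \eqref{Trunc} with $z=\sqrt N$, after decreasing $c$. It implies that all moments of $R_n$ and $1/R_n$ are bounded. It also implies that $R_n\asymp1$ for at least half of the $n\leq N$, which gives the lower bound for the moments.
\end{proof}

\section{Mean values: proof of Theorem \ref{Means}}

We first check that the local mean values exist.

\begin{lem}\label{Periodic}
For each $\ell$, the sequence $X_\ell(n)$ is a uniform limit of eventually periodic sequences.
\end{lem}

\begin{proof}
Let $j\geq1$, and let $D\equiv D'\bmod\ell^{2j+3}$ be negative discriminants. If $v_\ell(D)\leq2j$, then $D'/D$ is the square of an $\ell$-adic unit, so $G_\ell(D)=G_\ell(D')$. Otherwise both values are $(1-1/\ell)^{-1}+O(\ell^{-j})$. Since $D_n$ is eventually periodic modulo $\ell^{2j+3}$, the lemma follows.
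\end{proof}

\begin{proof}[Proof of Theorem \ref{Means}]
Fix $w\geq2$ and let $N\to\infty$. Put $z_1=N/\log N$ and $z_2=N^2/\log N$, and define
$$U_w=\sum_{\ell\leq w}X_\ell,\qquad V=\sum_{w<\ell\leq z_1}X_\ell,\qquad W=\sum_{z_1<\ell\leq z_2}X_\ell.$$
We apply Lemma \ref{Short} with $\Theta=1/2$ and $z=N^2\log N$. The primes in $(z_2,z]$ contribute $o(1)$. Hence, uniformly for $n\leq N$ with $D_n<0$,
\begin{equation}\label{UVW}
\log\cL(D_n)=U_w(n)+V(n)+W(n)+o(1).
\end{equation}

By Lemma \ref{Regular} and Proposition \ref{Variance} with $y=2$, there is a function $\eta(w)$, tending to $0$ as $w\to\infty$, such that
\begin{equation}\label{Vsmall}
\frac1N\sum_{n\leq N}|V(n)|\leq\eta(w)+o(1),\qquad \M(|U_{w'}-U_w|)\leq\eta(w)\quad(w'>w).
\end{equation}
Lemma \ref{Regular} also shows that $\sum_{\ell\neq p}\ell^{-1}\min(1,\sqrt\ell/t_\ell)$ converges. By \eqref{First}, the series $\sum_\ell\M(X_\ell)$ therefore converges absolutely.

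Since $\sum_{\ell\leq z_2}(\log\ell)/\sqrt\ell=o(N)$, the same estimate \eqref{First} shows that $W(n)$ has average $o(1)$ over the $n\leq N$ in any fixed progression. By Mertens' theorem and Lemma \ref{Periodic}, we conclude that
\begin{equation}\label{Wsmall}
|W|\leq\log2+o(1),\qquad \sum_{n\leq N}W(n)=o(N),\qquad\sum_{n\leq N}e^{U_w(n)}W(n)=o(N).
\end{equation}
We average \eqref{UVW}, use \eqref{RL}, and let $w\to\infty$. This gives the formula for the geometric mean.

For the arithmetic mean we use the inequality
$$|e^a-e^b|\leq(e^a+e^b)|a-b|^{1/2}.$$
By Theorem \ref{Tails} and Proposition \ref{TailShort}, the mean squares of $\cL(D_n)$ and $e^{U_w}$ are bounded, uniformly in $w$. Hence \eqref{Vsmall} and the Cauchy--Schwarz inequality give $\M(e^{U_{w'}})-\M(e^{U_w})\ll\sqrt{\eta(w)}$ for $w'>w$. So the limit $C$ exists, and it is positive by Jensen's inequality. In the same way,
$$\frac1N\sum_{n\leq N}R_n=\frac2{\pi N}\sum_{n\leq N}e^{U_w(n)+W(n)}+O\big(\sqrt{\eta(w)}\big)+o(1).$$
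By convexity, for $|W|\leq\log2+o(1)$ we have
$$1+W\leq e^W\leq\frac54+\frac{3W}{4\log2}+o(1).$$
We insert these bounds, apply \eqref{Wsmall}, and let $w\to\infty$.
\end{proof}

\section{A bias in the symbols $(D_n/\ell)$}

In this section $m$, $T$ and $\Delta$ are as in Theorem \ref{Sign}. We put $b=q^m$ and $Q=q^T=p^g$. Let $S$ be the set of primes dividing $\Delta$, and let $\rho$ be their product. Note that $p\notin S$. The \emph{$S$-part} of a positive integer is its largest divisor composed of primes in $S$.

For $\ell\nmid2p$, let $d_\ell$ be the $S$-part of the order of $Q$ modulo $\ell$, and define
$$\mu_\ell=\frac1{\varphi(d_\ell)}\sum_{\substack{\xi\in\F_\ell^\times\\ \xi\text{ of order }d_\ell}}\leg{A^2-4b\xi}{\ell}.$$
Let $\mathcal{E}$ be the set of $\ell$ for which some term of this sum vanishes.

\begin{pro}\label{Bias}
The set $\mathcal{E}$ has density zero among the primes, and
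$$\sum_{\substack{\ell\leq y\\ \ell\nmid 2p}}\frac{\mu_\ell}{\ell}=(\beta+o(1))\log\log y,\qquad\text{where }\ \beta=\prod_{r\in S}\beta_r.$$
Each $\beta_r$ is negative, and $\beta_r=-r/(r^2-1)$ if $r\nmid2g$.
\end{pro}

We need two lemmas on squares. Let $\zeta_k$ denote a primitive $k$-th root of unity.

\begin{lem}\label{Cyclo}
If $\zeta\neq\pm1$ is a root of unity, then $\alpha=A^2-4b\zeta$ is not a square in any cyclotomic field.
\end{lem}

\begin{proof}
Suppose that $\alpha=\gamma^2$, where $\gamma$ lies in a cyclotomic field. The numbers $\eta_\pm=\zeta\overline\gamma\pm\gamma$ are algebraic integers, and
$$\eta_+\eta_-=\zeta^2\overline\alpha-\alpha=A^2(\zeta^2-1)\neq0.$$
Since $b\geq A^4\geq A^2$, we have
$$|\eta_-|^2=2|\alpha|-2\operatorname{Re}(\overline\zeta\alpha)\geq4(4b-A^2)\geq12b.$$
It follows that $|\eta_+|^2\leq4A^4/(12b)<1$. Complex conjugation commutes with every automorphism of a cyclotomic field, so the same bound holds for every conjugate of $\eta_+$. This is impossible for a non-zero algebraic integer.
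\end{proof}

\begin{lem}\label{Kummer}
Let $B$ be a power of $\rho$, and let $F=\Q(\zeta_B,p^{1/B})$. Then $[F:\Q(\zeta_B)]=B$. If $d\mid B$ and $d>1$, then $\alpha=A^2-4b\zeta_d$ is not a square in $F$.
\end{lem}

\begin{proof}
Since $p\nmid B$, the polynomial $X^B-p$ is Eisenstein at the primes of $\Q(\zeta_B)$ above $p$. So $F/\Q(\zeta_B)$ has degree $B$ and is totally ramified at these primes.

On the other hand, $\alpha$ is the discriminant of $X^2-AX+b\zeta_d$, and $\alpha\equiv A^2\bmod p$. Hence $\Q(\zeta_B,\sqrt\alpha)/\Q(\zeta_B)$ is unramified above $p$. If $\sqrt\alpha\in F$, it follows that $\sqrt\alpha\in\Q(\zeta_B)$.

For $d\geq3$ this contradicts Lemma \ref{Cyclo}. If $d=2$, then $\Delta$ is even and $\alpha=A^2+4b$. The squarefree part of $\alpha$ must then be composed of primes in $S$. An odd prime in $S$ divides $A^2-4b$ but not $b$, so it does not divide $\alpha$. Thus $\alpha$ is a square or twice a square, which we have excluded.
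\end{proof}

\begin{proof}[Proof of Proposition \ref{Bias}]
We detect the value of $d_\ell$ in Kummer extensions, as in Hasse's work \cite{Ha}. Fix $J\geq3$ and let $B=\rho^J$, so that $\Delta\mid B$. Let $F$ be as in Lemma \ref{Kummer}.

The primes $\ell$ with $r^J\mid\ell-1$ for some $r\in S$ have density $O(|S|2^{-J})$. We partition the other primes $\ell\nmid 2pD_m$ into sets $\cP_d$, where $d\mid B$, according to the value $d_\ell=d$. For these primes, $d_\ell$ is determined by which of the fields $\Q(\zeta_k)$ and $\Q(\zeta_k,p^{1/k})$, with $k\mid B$, have $\ell$ completely split. Thus membership of $\cP_d$ depends only on the Frobenius class of $\ell$ in $F$.

A prime in $\mathcal{E}\cap\cP_d$ divides the norm of the non-zero number $A^2-4b\zeta_d$. So each set $\mathcal{E}\cap\cP_d$ is finite. Letting $J\to\infty$, we see that $\mathcal{E}$ has density zero.

Suppose that $d>1$, and put $\alpha=A^2-4b\zeta_d$. Each $\ell\in\cP_d$ splits completely in $\Q(\zeta_d)$. As $\mathfrak{l}$ runs over the primes above $\ell$, the residue of $\zeta_d$ runs over the elements of order $d$ in $\F_\ell^\times$. Hence
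$$\varphi(d)\mu_\ell=\sum_{\mathfrak{l}\mid\ell}\leg{\alpha}{\mathfrak{l}}.$$
By Lemma \ref{Kummer},
$$\operatorname{Gal}\big(F(\sqrt\alpha)/\Q(\zeta_d)\big)=\operatorname{Gal}\big(F/\Q(\zeta_d)\big)\times\{\pm1\}.$$
By Chebotarev's theorem, the symbol $(\alpha/\mathfrak{l})$ takes each sign equally often on the degree one primes with any given Frobenius class in $F$. Therefore $\cP_d$ contributes $o(\log\log y)$ to our sum.

For $\ell\in\cP_1$ we have $\mu_\ell=\chi_\Delta(\ell)$. Put
$$w_r(j)=\min\big(1,r^{v_r(g)-j}\big).$$
Let $u$ be a reduced class modulo $B$ with $v_r(u-1)<J$ for all $r\in S$. A prime $\ell\equiv u\bmod B$ has $d_\ell=1$ if and only if $p$ is a $k$-th power modulo $\ell$, where
$$\frac1k=\prod_{r\in S}w_r\big(v_r(u-1)\big).$$
By Lemma \ref{Kummer} and Chebotarev's theorem, these primes have density $1/(k\varphi(B))$.

We factor $\chi_\Delta=\prod_{r\in S}\chi_r$, where $\chi_r$ has conductor a power of $r$. Summing over $u$ and letting $J\to\infty$, we obtain the asymptotic formula with
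$$\beta_r=\int_{\Z_r^\times}\chi_r(u)\,w_r\big(v_r(u-1)\big)\,du,$$
where $du$ is the Haar probability measure.

Let $r^c$ be the conductor of $\chi_r$. For $j<c$, the integral of $\chi_r$ over the subgroup $\{u: v_r(u-1)\geq j\}$ vanishes. For $j\geq c$, the set $\{u: v_r(u-1)=j\}$ has measure $r^{-j}$, and $\chi_r=1$ on it. Hence
$$\beta_r=-\sum_{j\geq c}r^{-j}\big(w_r(c-1)-w_r(j)\big).$$
This is negative, because $w_r(j)$ is positive, non-increasing and tends to $0$. If $r\nmid2g$, then $c=1$ and $w_r(j)=r^{-j}$, which gives $\beta_r=-r/(r^2-1)$.
\end{proof}

\section{Extreme values: proofs of Theorems \ref{Main}, \ref{Sign} and \ref{Zeros}}

We first show that a bias created at the primes up to $y$ is not cancelled by the larger primes.

\begin{pro}\label{Progression}
Let $y\geq2$, and let $M$ be a positive integer with no prime factor above $y$. Let $n_0\geq0$ satisfy $D_{n_0+M}<0$. Then for every integer $K\geq\max(M,n_0,y)$ we have
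$$\frac1K\sum_{k=1}^K\log R_{n_0+Mk}=\sum_{\ell\leq y}\frac1K\sum_{k=1}^KX_\ell(n_0+Mk)+O(1),$$
where the implied constant depends only on $q$ and $A$.
\end{pro}

\begin{proof}
Since $n_0+MK\leq K^4$, we may use \eqref{Trunc} with $z=K$. By Lemma \ref{Regular}, the primes above $y$ that are not $y$-regular contribute $O(1)$. If $\ell$ is $y$-regular, then $(M,t_\ell)\leq s_y(\ell-1)\leq E_y(\ell)^{1/2}$. So by \eqref{First} the $y$-regular primes contribute
$$\ll\sum_\ell\frac1{\ell E_2(\ell)^{1/2}}+\frac1K\sum_{\ell\leq K}\frac{\log\ell}{\sqrt\ell}\ll1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sign}]
We keep the notation of Section 6, and take $\beta$ from Proposition \ref{Bias}. Let $y$ be large. Write
$$\prod_{\ell\leq y}(\ell-1)=P_1P_2,$$
where $P_1$ is the $S$-part, and put $M=T\rho P_1P_2$. Then $M$ has no prime factor above $y$, and $\log M\ll y$. For $1\leq j\leq\rho P_1$ with $(j,\rho)=1$, we set
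$$n_j=m+TP_2j.$$

Let $\ell\leq y$ with $\ell\nmid2p$. If $n\equiv n_j\bmod M$, then
$$q^n\equiv b\,(Q^{P_2})^j \bmod\ell.$$
The element $Q^{P_2}$ has order $d_\ell$ modulo $\ell$, and $d_\ell\mid P_1$. So as $j$ varies, $(Q^{P_2})^j$ runs equally often through each element of order $d_\ell$. By \eqref{Local}, the average of $X_\ell(n_j+Mk)$ over $j$ is
$$\frac{\mu_\ell}\ell+O\Big(\frac{1_{\ell\in\mathcal{E}}}{\ell}+\frac1{\ell^2}\Big)$$
for every $k\geq 1$. Propositions \ref{Bias} and \ref{Progression} now give
\begin{equation}\label{Average}
\frac1{\varphi(\rho P_1)K}\sum_j\sum_{k=1}^K\varepsilon\log R_{n_j+Mk}=(|\beta|+o(1))\log\log y
\end{equation}
as $y\to\infty$, uniformly for $K\geq m+M+y$. All the integers $n_j+Mk$ are congruent to $m$ modulo $T$.

Take $K=\lceil m+M+y\rceil$. Then \eqref{Average} provides an integer $n\geq M$ with $\log n\ll y$ and
$$\varepsilon\log R_n\geq(|\beta|+o(1))\log\log y\geq(|\beta|+o(1))\log\log\log n.$$
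This proves the first assertion.

Given $\tau>1$, fix $y$ so large that the right side of \eqref{Average} exceeds $\log\tau+1$, and let $K\to\infty$. By Theorem \ref{Tails}, the mean square of $\log R_n$ over the integers $n=n_j+Mk$ is bounded in terms of $M$. By the Cauchy--Schwarz inequality, the proportion of them with $\varepsilon\log R_n>\log\tau$ is bounded away from zero. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Siegel's theorem on integral points, each of the curves
$$cY^2=4q^iX^3+A^2\qquad(c=1,2;\ i=0,1,2)$$
has finitely many integral points. Hence $A^2+4q^m$ is a square or twice a square for only finitely many $m$. We may therefore apply Theorem \ref{Sign}, taking $T$ to be the common difference of $\mathcal{A}$ and $m$ a large element of $\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Zeros}]
By \eqref{Kl} we have $Z_p(n)=p^{n/2}R_n$, with $q=p$ and $A=1$. We apply Theorem \ref{Sign} with $T=1$ and the following data:
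$$\begin{array}{c|c|c|c}
q&m&\Delta&\beta\\ \hline
2&1&-7&-7/48\\
3&1&-11&-11/120\\
3&2&-35&35/1152
\end{array}$$
Since $7/48>1/7$, $11/120>1/11$ and $35/1152>1/33$, this proves three of the four inequalities.

For the large values of $Z_2(n)$, we make $D_n=1-2^{n+2}$ highly divisible, much as one does to make $\sigma(2^n-1)/(2^n-1)$ large (see \cite{Er}). Let $y$ be large, and put $M=\prod_{\ell\leq y}\ell(\ell-1)$. If $n\equiv-2\bmod M$, then $\ell^2\mid D_n$ for every odd $\ell\leq y$. So $G_\ell(D_n)=1+1/\ell+O(\ell^{-2})$ for these $\ell$.

Proposition \ref{Progression}, with $n_0=M-2$ and $K=M$, now gives an integer $n\in[M,2M^2]$ with $\log R_n\geq\log\log y+O(1)$. Since $\log n\ll y$, we obtain $R_n\gg\log\log n$.
\end{proof}

\section{Places of given trace: proof of Corollary \ref{LangTrotter}}

Let $Y/\F_q$ be the open curve over which $E$ has good reduction. Let $I(A,n)$ be the number of points of $Y(\F_{q^n})$ whose fibre has trace $A$ over $\F_{q^n}$. We take $n$ large throughout.

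By Deuring's theorem, at most $H(D_n)$ values of the $j$-invariant occur with trace $A$. Each has $O_E(1)$ preimages in $Y$. Hence
\begin{equation}\label{Upper}
n\pi_E(A,n)\leq I(A,n)\ll_EH(D_n),
\end{equation}
and \eqref{LTsum} follows from Theorem \ref{Tails}.

We next bound the number of points counted by $I(A,n)$ whose degree is less than $n$. There are $O_E(q^{n/3})$ points of degree at most $n/3$. At a point of degree $n/2$, the trace $a$ over $\F_{q^{n/2}}$ satisfies $a^2=A+2q^{n/2}$. This leaves at most two values of $a$, both prime to $p$. As in \eqref{Upper}, such points number $\ll_EH(a^2-4q^{n/2})\ll q^{n/3}$. Thus
$$n\pi_E(A,n)=I(A,n)+O_E(q^{n/3}).$$

Now let $E$ be the universal curve over $Y_1(L)$, and let $n\in\mathcal{A}$. An elliptic curve over $\F_{q^n}$ with trace $A$ has $q^n+1-A$ points. Since $L$ is squarefree and divides this number, the curve has a rational point of order $L$. It is therefore the fibre of $E$ at some point of $Y_1(L)(\F_{q^n})$. So $I(A,n)\geq H(D_n)$. As $R_n\gg1/\log n$, we conclude that
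$$\frac{\pi_E(A,n)}{q^{n/2}/n}\asymp_ER_n$$
for all large $n\in\mathcal{A}$.

The set $\mathcal{A}$ is an arithmetic progression. By Theorem \ref{Tails} with a large fixed $\tau$, we have $R_n\geq1/\tau$ for a positive proportion of its elements. This gives the lower bound for the sum in \eqref{LTsum}. The last assertion follows from Theorem \ref{Main}. \qed

\end{document}
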